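# A Gauss–Markov theorem for least squares under convex constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Gaussian linear model, least squares is optimal for every linear functional and every symmetric convex loss. Under a convex constraint, general optimality results have been available for only one loss, the squared error of the fitted values. This paper proves three results for an arbitrary design matrix and an arbitrary compact convex constraint. (a) There is a single prior under which least squares is Bayes, up to a universal constant, for all linear functionals and all symmetric convex losses of them simultaneously. (b) At every parameter value, the random part of the error is within a universal constant of minimax for all these losses. (c) For a maximum of $N$ functionals the same holds up to a factor $\log\log N$, and if the noise covariance is known only approximately, then a constant suffices for every symmetric convex loss on the parameter space. A counterexample shows that convexity is needed.

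## 1. Theory

### 1.1. The setup

Let $X$ be an $n\times p$ matrix and $K\subseteq\mathbb R^p$ a nonempty compact convex set. We observe
$$Y=X\beta+Z,$$
where $\beta\in K$ is unknown and $Z$ is a standard Gaussian vector in $\mathbb R^n$. An estimator is a Borel map $g:\mathbb R^n\to\mathbb R^p$. Fix a continuous convex function $\psi$ on $K$, and let $\hat\beta$ be any estimator with
$$\hat\beta(y)\in\operatorname*{argmin}_{\gamma\in K}\Big\{\tfrac12\|y-X\gamma\|^2+\psi(\gamma)\Big\}.$$
We call $\hat\beta$ the least squares estimator (LSE). The main case is $\psi=0$. Nothing is assumed about the rank of $X$, so the minimizer need not be unique and $\hat\beta$ need not be continuous.

The general theory of this estimator concerns the fitted values $X\hat\beta$. Chatterjee [3] computed the main term of $\|X\hat\beta-X\beta\|$ and showed that the LSE need not be minimax. He also proved that it is admissible up to a universal constant. Chen, Guntuboyina and Zhang [4] made the constant explicit and allowed convex penalties. Kur, Putterman and Rakhlin [9] showed that the variance of the fitted values is at most of the order of the minimax risk, and used Brouwer's theorem to give a short proof of admissibility. The minimax risk itself was characterized by Neykov [11]. For the relation between the two risks, see Prasadan and Neykov [14] and Pathak and Zhivotovskiy [12].

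All of these results use the one loss in which the LSE is a projection. But a fitted model is also used to estimate a coefficient, to predict at a new point, or to fill in a missing entry. Donoho [6] and Juditsky and Nemirovski [7] construct good estimators for such targets, and their estimators are built for the target at hand. Without a constraint there is no need for this: by Anderson's lemma [1], the LSE serves all targets and all symmetric convex losses at once. The question of this paper is how much of that property survives a convex constraint.

We compare errors in the following order. For random vectors $U,V$ of the same dimension, write
$$U\preceq V\quad\text{if}\quad \mathbb E L(U)\le \mathbb E L(V)\ \text{ for every even convex real-valued function } L.$$
For real random variables, this compares all absolute moments of order at least one, as well as all exponential moments of the absolute value.

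### 1.2. Main result

**Theorem 1.1.** *There is a probability measure $\pi$ on $K$, depending only on $X$, $K$ and $\hat\beta$, with the following property. Let $\beta\sim\pi$ be independent of $Z$, and let $Y=X\beta+Z$. Then for every estimator $g$ and every $v\in\mathbb R^p$,*
$$v\cdot(\hat\beta(Y)-\beta)\ \preceq\ 288\; v\cdot(g(Y)-\beta).$$

The prior does not depend on the functional, the loss or the competitor. The competitor, on the other hand, may be the Bayes rule designed for that particular functional and loss. Taking squared loss gives an inequality of Gauss–Markov type in the positive semidefinite order:
$$\mathbb E\,(\hat\beta-\beta)(\hat\beta-\beta)^T\ \le\ 288^2\;\mathbb E\,(g-\beta)(g-\beta)^T.$$

The prior has a simple description. It is the stationary law of the damped parametric bootstrap
$$\beta_{k+1}=\tfrac23\,b+\tfrac13\,\hat\beta(X\beta_k+Z_k),\tag{1}$$
where the point $b\in K$ is chosen to be equal to the stationary mean.

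Summing over functionals gives admissibility for a large family of losses.

**Corollary 1.2.** *Let $L(u)=\sum_{j=1}^k\ell_j(v_j\cdot u)$, where the $\ell_j$ are even and convex. For every estimator $g$ there is $\beta\in K$ such that*
$$\mathbb E_\beta L(\hat\beta-\beta)\le\mathbb E_\beta L\big(288(g-\beta)\big).$$
*In particular, for every matrix $A$, every $q\in[1,\infty)$ and every $g$, there is $\beta\in K$ such that*
$$\big(\mathbb E_\beta\|A(\hat\beta-\beta)\|_q^q\big)^{1/q}\le288\,\big(\mathbb E_\beta\|A(g-\beta)\|_q^q\big)^{1/q}.$$

The case $A=X$, $q=2$ is the admissibility theorem of [3] for compact $K$. When $A$ has a single row, the corollary says that the LSE cannot be uniformly beaten by more than a constant factor even for one prespecified functional.

Some constant is unavoidable, as the following example from [4] shows. Let $n=p=1$, $X=1$, $\psi=0$ and $K=[-a,a]$, with $a$ small. The LSE is nearly a random sign times $a$, so its squared risk is about $a^2+\beta^2$. This is at least twice the risk of the estimator $0$.

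### 1.3. The random part of the error is always minimax

Theorem 1.1 concerns a particular prior. The next result holds at every point of $K$.

**Theorem 1.3.** *Take any $\beta_0\in K$, and let $\hat\beta_0:=\hat\beta(X\beta_0+Z)$.*

*(i) There is a prior $\pi_0$ on $K$ such that if $\beta\sim\pi_0$ and $Y=X\beta+Z$, then for every estimator $g$ and every $v$,*
$$v\cdot(\hat\beta_0-\mathbb E\hat\beta_0)\ \preceq\ 216\; v\cdot(g(Y)-\beta).$$

*(ii) For every bounded Borel map $\tau:K\to\mathbb R^k$, linear or not,*
$$\mathbb E\|\tau(\hat\beta_0)-\mathbb E\tau(\hat\beta_0)\|^2\le2\,\inf_g\,\sup_{\beta\in K}\mathbb E_\beta\|g(Y)-\tau(\beta)\|^2,$$
*where the infimum is over all Borel maps $g:\mathbb R^n\to\mathbb R^k$.*

For $\tau(\beta)=X\beta$, part (ii) is the variance bound of [9] with an explicit constant.

The theorem gives a rule for when the LSE is minimax. Measure risk by $(\mathbb E_\beta\|A(g-\beta)\|_q^q)^{1/q}$. Let $R^*$ be the minimax risk, $\hat R$ the maximum risk of the LSE, and $B:=\sup_{\beta\in K}\|A(\mathbb E_\beta\hat\beta-\beta)\|_q$ its maximum bias. Part (i) and Minkowski's inequality give
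$$\max\{R^*,B\}\le\hat R\le216R^*+B.$$
So for every design and each of these losses, the LSE is minimax up to a constant exactly when its bias is at most of the order of $R^*$.

### 1.4. Arbitrary norms

The expected supremum norm is not a sum over functionals, and it needs a separate argument.

**Theorem 1.4.** *Let $\|u\|_*=\max_{i\le N}|v_i\cdot u|$, where $N\ge3$. Under the prior of Theorem 1.1, every estimator $g$ satisfies*
$$\mathbb E\|\hat\beta-\beta\|_*\le C\log\log N\;\mathbb E\|g-\beta\|_*,$$
*where $C$ is a universal constant. The same bound holds for $\mathbb E\|\hat\beta_0-\mathbb E\hat\beta_0\|_*$, with the right side computed under the prior $\pi_0$ of Theorem 1.3.*

Every seminorm on $\mathbb R^p$ is within a factor $2$ of a maximum of at most $5^p$ functionals. Hence the factor is at most of order $\log(p+1)$ for any seminorm.

The dependence on the loss disappears completely if the noise covariance is not known exactly. Fix $\varepsilon\in(0,1)$ and consider the model
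$$Y=X\beta+\Sigma^{1/2}Z,\qquad\beta\in K,\qquad(1-\varepsilon^2)I\le\Sigma\le I,\tag{2}$$
where $\Sigma$ is a nuisance parameter. The estimator $\hat\beta$ is unchanged.

**Theorem 1.5.** *There is a prior on the pairs $(\beta,\Sigma)$ in (2) under which every estimator $g$ satisfies*
$$\hat\beta(Y)-\beta\ \preceq\ 2(1+\varepsilon^{-1})\,(g(Y)-\beta)$$
*as random vectors in $\mathbb R^p$.*

For instance, if the covariance is known to within one percent, then the LSE is admissible up to the factor $22$ in every norm.

Two questions are left open. We do not know whether the factor $\log\log N$ is needed when the covariance is known exactly. We also do not determine the optimal constants, even for the squared error of the fitted values, where the question was raised in [3].

### 1.5. Convexity is needed

**Proposition 1.6.** *For every $\eta>0$ there are an integer $n$, a compact nonconvex set $K\subseteq\mathbb R^n$ and an estimator $g$ such that, with $X=I$ and $\psi=0$,*
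$$\mathbb E_\beta\|g-\beta\|^2\le\eta\,\mathbb E_\beta\|\hat\beta-\beta\|^2\quad\text{for all }\beta\in K.$$

## 2. Examples

### 2.1. Lasso with arbitrary design

Let $K=\{\beta:\|\beta\|_1\le L\}$, and let $X$ be any matrix, with $p$ possibly much larger than $n$. Bounds on the coefficient error of the lasso usually assume a restricted eigenvalue or compatibility condition (see [2]). The following statements assume none.

Take any competitor and any coordinate $j$. By Corollary 1.2, there is $\beta\in K$ at which the lasso estimates $\beta_j$ as well as the competitor does, up to a universal constant. The same holds for prediction at any new covariate vector and for the $\ell^q$ error of the whole coefficient vector. By Theorem 1.4, it holds for the $\ell^\infty$ error up to a factor of order $\log\log p$.

Theorem 1.3(ii) can also be read as a lower bound. Simulate data from any $\beta_0\in K$ with the given design, and compute the lasso. Half the total variance of its coefficients is a lower bound on the minimax $\ell^2$ risk over $K$ for that design. The same recipe applies to any other convex constraint.

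### 2.2. Shape-restricted regression in many variables

Let $\mathcal F$ be a convex, uniformly closed class of 1-Lipschitz functions from $[0,1]^d$ to $[-1,1]$. For example, it may consist of all the convex ones or all the coordinatewise monotone ones. Observe $f\in\mathcal F$ with standard Gaussian errors on a regular grid $x_1,\dots,x_n$. Let $\hat f$ be any measurable LSE over $\mathcal F$, and fix $x_0\in[0,1]^d$.

Put $\beta=(f(x_0),f(x_1),\dots,f(x_n))$, which ranges over a compact convex set. Let $h=n^{-1/(d+2)}$. The average of the observations within distance $O(h)$ of $x_0$ has bias $O(h)$ and a Gaussian random part with variance $O(h^2)$. Apply Theorem 1.3(i) with this competitor and the loss $u\mapsto\exp(c_du^2/h^2)$. For a constant $c_d>0$ depending only on $d$, it gives
$$\mathbb E_f\exp\Big(c_d\,n^{2/(d+2)}\big(\hat f(x_0)-\mathbb E_f\hat f(x_0)\big)^2\Big)\le2\quad\text{for all }f\in\mathcal F.$$
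No entropy condition is used, so this holds in every dimension.

## 3. Proof sketches

There are two difficulties in Theorem 1.1. The first is to control the LSE under the prior. For the fitted values, the error of the LSE is a Lipschitz function of the true mean, so it is enough to control it at the center of the prior. For a general functional this fails. A perturbation of the mean that barely affects the functional may change both the bias and the variance of its estimate.

The recursion (1) removes this difficulty by making the prior and the LSE determine each other. At stationarity, $\hat\beta(Y)-b$ has exactly the law of $3(\beta-b)$. Therefore the error of the LSE is dominated by $4(\beta-b)$ in every symmetric convex loss.

The second difficulty is to show that no estimator does much better than the constant $b$. The functional $v\cdot\beta$ may depend very irregularly on the noise that generates the prior. But the mean $X\beta$ is a Lipschitz function of that noise, with a small constant because of the damping. By Talagrand's transport inequality, conditioning the prior on an event of probability $\alpha$ then changes the law of $Y$ by only a small fraction of $\log(1/\alpha)$ in relative entropy.

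Apply this to the event that $v\cdot\beta$ is far above its median. An estimator that often misses this event has a large error probability. An estimator that usually detects it must raise false alarms with probability at least of order $\sqrt\alpha$. This compares the tails at all levels.

For Theorem 1.4, we resample the parameter from its posterior distribution repeatedly. Each step moves it by at most twice the Bayes risk on average, and divides relative entropy by $8$. After about $\log\log N$ steps, the chain has forgotten which of the $N$ functionals was largest.

For Theorem 1.5, we hide the signal in the noise. The mean is written as a stochastic integral, and its quadratic variation is subtracted from the noise covariance. The data then have exactly the same law as under a point mass.

Comparing two conditioned measures through a transport inequality is Marton's idea [10]. The contraction of entropy and variance under Gaussian noise appears in Chen, Chewi, Salim and Wibisono [5] and in Klartag and Ordentlich [8], and the proof of Theorem 1.3(ii) uses that argument. The use of Brouwer's theorem follows [9]. The stochastic integral representation is the one in Maurey's proof of Gaussian concentration (see [13]).

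## 4. Proofs

Write $D(\cdot\,\|\,\cdot)$ for relative entropy and $W_2$ for the quadratic Wasserstein distance. We will use the following consequence of the data processing inequality: for any event $G$,
$$D(P\|P')\ge P(G)\log\frac1{P'(G)}-\log2.\tag{3}$$

**Lemma 4.1.** *The order $\preceq$ has the following properties.*

*(i) If $U_1\preceq a_1V$ and $U_2\preceq a_2V$ with $a_1,a_2>0$, then $U_1\pm U_2\preceq(a_1+a_2)V$.*

*(ii) If $U$ is bounded and $m$ is a constant, then $U-\mathbb EU\preceq2(U-m)$.*

*(iii) If $U,V$ are real, $a>0$, $c\ge1$, and $\mathbb P(|U|>at)\le c\,\mathbb P(|V|>t)$ for all $t>0$, then $U\preceq acV$.*

*Proof.* The order is preserved when both sides are multiplied by the same scalar. For (i), put $\lambda=a_1/(a_1+a_2)$ and use
$$L(U_1\pm U_2)\le\lambda L(U_1/\lambda)+(1-\lambda)L(U_2/(1-\lambda)).$$
For (ii), let $U'$ be an independent copy of $U$. Jensen's inequality gives $U-\mathbb EU\preceq(U-m)-(U'-m)$, and (i) applies.

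For (iii), we may assume that $L(0)=0$. Since $L$ is nondecreasing on $[0,\infty)$, integration of the tail bound gives $\mathbb EL(U)\le c\,\mathbb EL(aV)$. By convexity, $cL(aV)\le L(caV)$. ∎

**Lemma 4.2.** *The map $F(y):=X\hat\beta(y)$ is 1-Lipschitz.*

*Proof.* The optimality condition for $\hat\beta(y)$, tested at $\hat\beta(y')$, reads
$$(y-F(y))\cdot(F(y')-F(y))\le\psi(\hat\beta(y'))-\psi(\hat\beta(y)).$$
Adding the same inequality with $y$ and $y'$ exchanged gives $\|F(y)-F(y')\|^2\le(y-y')\cdot(F(y)-F(y'))$. ∎

We also need the following theorem.

**Lemma 4.3** (Talagrand [15]). *Let $\gamma$ be the law of a finite or infinite sequence of independent standard Gaussian variables, and let $\nu\ll\gamma$. Then*
$$\inf\ \mathbb E\sum_j(\xi_j-\xi_j')^2\le2D(\nu\|\gamma),$$
*where the infimum is over all couplings of $\xi\sim\nu$ and $\xi'\sim\gamma$.*

Call a pair $(W,Y)$ of random vectors in $\mathbb R^n$ *damped* if the following two conditions hold.

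- $W=\Psi(\xi)$, where $\xi$ is a standard Gaussian sequence and $\|\Psi(\xi)-\Psi(\xi')\|^2\le\frac98\sum_j(\xi_j-\xi_j')^2$.
- $Y=H(W)+Z$, where $H$ is $\frac13$-Lipschitz and $Z$ is standard Gaussian and independent of $W$.

In the next three results, $(W,Y)$ is a damped pair and $\rho$ is the law of $W$. For a probability measure $\nu$, let $\nu Q$ denote the law of $H(w)+Z$ when $w\sim\nu$.

**Lemma 4.4.** *For all probability measures $\nu,\nu'\ll\rho$,*
$$D(\nu Q\|\nu'Q)\le\frac18\Big(\sqrt{D(\nu\|\rho)}+\sqrt{D(\nu'\|\rho)}\Big)^2.$$

*Proof.* Apply Lemma 4.3 to the measure with density $(d\nu/d\rho)\circ\Psi$, and push the couplings forward by $\Psi$. This gives $W_2(\nu,\rho)^2\le\frac94D(\nu\|\rho)$, and likewise for $\nu'$.

The relative entropy between $N(x,I)$ and $N(x',I)$ is $\frac12\|x-x'\|^2$. Joint convexity of relative entropy therefore gives $D(\nu Q\|\nu'Q)\le\frac1{18}W_2(\nu,\nu')^2$. The triangle inequality for $W_2$ completes the proof. ∎

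**Lemma 4.5.** *Let $f_1,\dots,f_N$ and $g_1,\dots,g_N$ be real Borel functions on $\mathbb R^n$, and let $m_i$ be a median of $f_i(W)$. Put*
$$M:=\max_i|f_i(W)-m_i|,\qquad q(t):=\mathbb P\Big(\max_i|f_i(W)-g_i(Y)|>t\Big).$$
*Then for every $t>0$,*
$$\mathbb P(M>2t)\le2q(t)+256Nq(t)^2.$$

*Proof.* Let $\mathcal E$ be the event whose probability is $q(t)$. Fix $i$, and let $A\subseteq\{w:f_i(w)>m_i+2t\}$ be a Borel set with $\alpha:=\rho(A)>0$. We claim that
$$\alpha\le2\,\mathbb P(\{W\in A\}\cap\mathcal E)+128\,q(t)^2.\tag{4}$$
Let $B=\{w:f_i(w)\le m_i\}$ and $G=\{y:g_i(y)>m_i+t\}$. Let $Q_A$ and $Q_B$ be the conditional laws of $Y$ given $W\in A$ and given $W\in B$.

First suppose that $Q_A(G)\le\frac12$. The event $\{W\in A,\ Y\notin G\}$ is contained in $\mathcal E$ and has probability at least $\alpha/2$. So (4) holds.

Next suppose that $Q_A(G)>\frac12$. The measures obtained by conditioning $\rho$ on $A$ and on $B$ have relative entropies $\log(1/\alpha)$ and at most $\log2$ with respect to $\rho$. By (3) and Lemma 4.4,
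$$\frac12\log\frac1{Q_B(G)}-\log2\le D(Q_A\|Q_B)\le\frac14\log\frac2\alpha.$$
Hence $Q_B(G)\ge\sqrt{\alpha/32}$. The event $\{W\in B,\ Y\in G\}$ is contained in $\mathcal E$, and $\rho(B)\ge\frac12$. Therefore $q(t)\ge\sqrt{\alpha/128}$, and (4) holds again.

By symmetry, (4) is also true for subsets of $\{f_i<m_i-2t\}$. The set of $w$ for which $\max_i|f_i(w)-m_i|>2t$ can be partitioned into at most $2N$ sets of these two kinds. Summing (4) over the partition proves the lemma. ∎

**Proposition 4.6.** *Let $f_i$ and $g_i$ be as in Lemma 4.5, with the $f_i$ bounded. Then for each $i$,*
$$f_i(W)-\mathbb Ef_i(W)\ \preceq\ 72\,(f_i(W)-g_i(Y)).\tag{5}$$
*Moreover, if $N\ge3$, then for a universal constant $C$,*
$$\mathbb E\max_i|f_i(W)-\mathbb Ef_i(W)|\le C\log\log N\;\mathbb E\max_i|f_i(W)-g_i(Y)|.\tag{6}$$

*Proof.* For every $q\ge0$ we have $\min\{1,2q+256q^2\}\le18q$. So Lemma 4.5 with $N=1$, together with Lemma 4.1(iii), gives
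$$f_i(W)-m_i\preceq36\,(f_i(W)-g_i(Y)).\tag{7}$$
Now (5) follows from Lemma 4.1(ii).

To prove (6), let $r:=\mathbb E\max_i|f_i(W)-g_i(Y)|$. We may assume that $0<r<\infty$, since the case $r=0$ follows from (5). Let
$$S_i:=\{w:|f_i(w)-m_i|>288r\}.$$
By (7) and Markov's inequality, $\rho(S_i)\le\frac18$.

Let $T$ be the Markov kernel that, starting from $w$, draws $y=H(w)+Z$ and then draws a new point from the conditional law of $W$ given $Y=y$. Then $\rho T=\rho$. By data processing and Lemma 4.4,
$$D(\nu T\|\rho)\le D(\nu Q\|\rho Q)\le\tfrac18D(\nu\|\rho).\tag{8}$$
Let $W_{(0)}=W,W_{(1)},\dots$ be the stationary chain with kernel $T$. Each of two consecutive states has the law of $(W,Y)$ jointly with the intermediate point $y$. Hence, by the triangle inequality,
$$\Delta:=\max_i|f_i(W_{(k)})-f_i(W)|\quad\text{satisfies}\quad\mathbb E\Delta\le2kr.$$
Take $k$ to be the least integer with $8^k\ge4\log_2N$.

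Let $U_i:=\{w:T^k(w,S_i)>\frac12\}$ and $U:=\bigcup_iU_i$. If $\rho(U_i)>0$, let $\nu$ be $\rho$ conditioned on $U_i$. By (3) and (8),
$$\tfrac12\log2=\tfrac12\log8-\log2\le D(\nu T^k\|\rho)\le8^{-k}\log\frac1{\rho(U_i)}.$$
Thus $\rho(U_i)\le N^{-2}$, and so $\rho(U)\le1/N$.

Suppose that $W\notin U$. For each $i$, we have $W_{(k)}\notin S_i$ with conditional probability at least $\frac12$. In that event, $\Delta\ge|f_i(W)-m_i|-288r$. Therefore
$$M\le288r+2\,\mathbb E(\Delta\mid W)\quad\text{on }\{W\notin U\}.$$
On $\{W\in U\}$ we use the bound $M\le Nr+(M-Nr)_+$. For $t\ge Nr/2$, Markov's inequality gives $q(t)\le2/N$. So by Lemma 4.5,
$$\mathbb E(M-Nr)_+=2\int_{Nr/2}^\infty\mathbb P(M>2t)\,dt\le2\cdot514\int_0^\infty q(t)\,dt=1028r.$$
Adding the contributions, $\mathbb EM\le(288+4k+1+1028)r$. Since $|\mathbb Ef_i(W)-m_i|\le\mathbb EM$, the left side of (6) is at most $2\,\mathbb EM$. Finally, $k$ is at most a constant multiple of $\log\log N$. ∎

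We now construct the prior.

**Proposition 4.7.** *There are a point $b\in K$ and a damped pair $(W,Y)$ with the following properties. If $\beta:=\frac23b+\frac13\hat\beta(W)$, then $\beta\in K$ and $Y=X\beta+Z$, with $Z$ independent of $W$. Moreover, $Y$ has the same law as $W$, and $\mathbb E\beta=b$.*

*Proof.* Take any $b\in K$, and put $H_b(y):=\frac23Xb+\frac13F(y)$. By Lemma 4.2, this map is $\frac13$-Lipschitz, and it takes values in the compact convex set $XK$.

Let $(Z_k)_{k\in\mathbb Z}$ be independent standard Gaussian vectors. For every value of this sequence, the recursion
$$\mu_{k+1}=H_b(\mu_k+Z_k),\qquad k\in\mathbb Z,$$
has a unique solution in $XK$. It is the limit of the iterations started further and further in the past. The solution is stationary, and $\mu_k$ is a function of $(Z_j)_{j<k}$.

Put $W:=\mu_0+Z_0$ and $Y:=\mu_1+Z_1=H_b(W)+Z_1$. These two vectors have the same law, which we call $\rho_b$. If $(Z_k)$ is replaced by $(Z'_k)$, then $W$ changes by at most
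$$\sum_{j\ge0}3^{-j}\|Z_{-j}-Z'_{-j}\|\le\Big(\frac98\sum_{j\ge0}\|Z_{-j}-Z_{-j}'\|^2\Big)^{1/2}.$$
So $(W,Y)$ is damped. Also $H_b(W)=X\beta$, and $\beta\in K$ by convexity.

It remains to choose $b$. Run the recursion for $b$ and $b'$ with the same noise, and let $\delta$ be the supremum over $k$ of the distance between the two solutions. Then $\delta\le\frac23\|X(b-b')\|+\frac13\delta$, and hence $\delta\le\|X(b-b')\|$. Since $Z_0$ is independent of $\mu_0$, Pinsker's inequality bounds the total variation distance between $\rho_b$ and $\rho_{b'}$ by $\frac12\|X(b-b')\|$.

As $\hat\beta$ is bounded, $b\mapsto\int\hat\beta\,d\rho_b$ is therefore a continuous map from $K$ to $K$. By Brouwer's theorem it has a fixed point $b$. For this choice, $\mathbb E\hat\beta(W)=b$, and so $\mathbb E\beta=b$. ∎

*Proof of Theorem 1.1.* Let $b$, $W$, $Y$ and $\beta$ be as in Proposition 4.7, and let $\pi$ be the law of $\beta$. Since $Y$ has the law of $W$, the vector $\hat\beta(Y)-b$ has the law of $\hat\beta(W)-b=3(\beta-b)$. By Lemma 4.1(i),
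$$\hat\beta(Y)-\beta=(\hat\beta(Y)-b)-(\beta-b)\ \preceq\ 4(\beta-b).\tag{9}$$
The variable $v\cdot\beta$ is a bounded function of $W$ with mean $v\cdot b$. So (5) gives $v\cdot(\beta-b)\preceq72\,v\cdot(g(Y)-\beta)$. Combining this with (9) proves the theorem. ∎

*Proof of Corollary 1.2.* Apply Theorem 1.1 to each term of $L$ and add. This gives the required inequality after integration over $\beta\sim\pi$, and the left side is finite. Hence the inequality holds for at least one $\beta\in K$. ∎

*Proof of Theorem 1.3.* Let $W=X\beta_0+Z'$, where $Z'$ is an independent copy of $Z$. Then $\hat\beta(W)$ has the law of $\hat\beta_0$.

For (i), put $m:=\mathbb E\hat\beta(W)\in K$ and $\beta:=\frac23m+\frac13\hat\beta(W)$, and let $\pi_0$ be the law of $\beta$. With $Y=X\beta+Z$, the pair $(W,Y)$ is damped by Lemma 4.2. Since $\hat\beta(W)-m=3(\beta-\mathbb E\beta)$, the claim follows from (5).

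For (ii), take instead $\beta:=\hat\beta(W)$, so that $Y=F(W)+Z$. Let $u$ be a bounded Borel function, and put $\bar u(x):=\mathbb Eu(x+Z)$. Then $\nabla\bar u(x)=\mathbb E[u(x+Z)Z]$, so Bessel's inequality gives $\|\nabla\bar u(x)\|^2\le\operatorname{Var}u(x+Z)$. By the Gaussian Poincaré inequality and Lemma 4.2,
$$\operatorname{Var}\mathbb E(u(Y)\mid W)=\operatorname{Var}\bar u(F(W))\le\mathbb E\|\nabla\bar u(F(W))\|^2\le\mathbb E\operatorname{Var}(u(Y)\mid W).$$
The two ends of this display add up to $\operatorname{Var}u(Y)$. Hence $\operatorname{Var}\mathbb E(u(Y)\mid W)\le\frac12\operatorname{Var}u(Y)$.

Now let $f$ be a coordinate of $\tau(\beta)$, and take $u(Y)=\mathbb E(f\mid Y)$. Since $f$ is a function of $W$,
$$\operatorname{Var}u(Y)=\operatorname{Cov}\big(f,\mathbb E(u(Y)\mid W)\big)\le\Big(\tfrac12\operatorname{Var}f\;\operatorname{Var}u(Y)\Big)^{1/2}.$$
Thus $\operatorname{Var}u(Y)\le\frac12\operatorname{Var}f$. The Bayes risk for estimating $f$ is $\operatorname{Var}f-\operatorname{Var}u(Y)$, which is at least $\frac12\operatorname{Var}f$. Sum over the coordinates, and recall that a Bayes risk is at most the minimax risk. ∎

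*Proof of Theorem 1.4.* By (9), $\mathbb E\|\hat\beta-\beta\|_*\le4\,\mathbb E\|\beta-b\|_*$. Apply (6) with $f_i(W)=v_i\cdot\beta$ and $g_i=v_i\cdot g$. The second assertion follows in the same way, using the damped pair from the proof of Theorem 1.3(i). ∎

*Proof of Theorem 1.5.* The map $b\mapsto\mathbb E\hat\beta(Xb+Z)$ is continuous from $K$ to $K$. Let $b$ be a fixed point. Let $B$ and $B'$ be independent standard Brownian motions in $\mathbb R^n$, and define
$$V:=\varepsilon\big(\hat\beta(Xb+B_1)-b\big),\qquad\beta^*:=b+V\in K.$$
By Lemma 4.2, $XV$ is a centered $\varepsilon$-Lipschitz function of $B_1$. The Clark–Ocone formula gives
$$XV=\int_0^1J_t\,dB_t,\qquad J_t:=\varepsilon\,\mathbb E\big(\nabla F(Xb+B_1)\mid B_t\big),$$
and $J_t$ has operator norm at most $\varepsilon$. Put
$$\Sigma^*:=I-\int_0^1J_tJ_t^T\,dt,\qquad Y:=X\beta^*+\int_0^1(I-J_tJ_t^T)^{1/2}\,dB'_t.$$
Then $(1-\varepsilon^2)I\le\Sigma^*\le I$. Given $B$, the law of $Y$ is $N(X\beta^*,\Sigma^*)$.

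On the other hand, $Y-Xb$ is the value at time $1$ of a continuous martingale with quadratic variation $tI$. By Lévy's theorem, the unconditional law of $Y$ is $N(Xb,I)$.

Toss an independent fair coin, and let $(\beta,\Sigma)$ be $(b,I)$ or $(\beta^*,\Sigma^*)$ according to the outcome. Conditionally on the coin and on $(\beta,\Sigma)$, the law of $Y$ is $N(X\beta,\Sigma)$ in both cases. So $(\beta,\Sigma,Y)$ is a draw from the model (2) under a prior.

For any estimator $g$ and any even convex $L$,
$$\mathbb EL\big(2(g(Y)-\beta)\big)=\tfrac12\mathbb EL\big(2(g(Y)-b)\big)+\tfrac12\mathbb EL\big(2(\beta^*-g(Y))\big)\ge\mathbb EL(V).$$
That is, $V\preceq2(g(Y)-\beta)$. Also, $\hat\beta(Y)-b$ has the law of $V/\varepsilon$, and $\beta-b\preceq V$ because $\beta-b$ is either $0$ or $V$. By Lemma 4.1(i), $\hat\beta(Y)-\beta\preceq(1+\varepsilon^{-1})V$. This proves the theorem. ∎

*Proof of Proposition 1.6.* Fix $\varepsilon\in(0,1)$ with $2\varepsilon^2\le\eta$. For integers $M$ and $m$, write $\mathbb R^n=\mathbb R^M\oplus E_1\oplus\dots\oplus E_M$, where each $E_i$ has dimension $m$. Let $e_1,\dots,e_M$ be the standard basis of the first summand. Put $a^2:=(2+\varepsilon^2/2)\log M$ and
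$$K:=\{ae_i+\varepsilon au:\ 1\le i\le M,\ u\in E_i,\ \|u\|=1\}.$$
Let $Y_i=Y\cdot e_i$, and let $Y^{(i)}$ be the component of $Y$ in $E_i$. All points of $K$ have the same norm, so the LSE selects the index that maximizes $Y_i+\varepsilon\|Y^{(i)}\|$. Let $g(Y):=ae_j$, where $j$ maximizes $Y_j$. By symmetry, both risks are constant on $K$, and we may assume that the true index is $1$.

Since $a-\sqrt{2\log M}\to\infty$ as $M\to\infty$, we have $\mathbb P(j\ne1)\to0$, uniformly in $m$. So for large $M$, the risk of $g$ is
$$\varepsilon^2a^2+2a^2\,\mathbb P(j\ne1)\le2\varepsilon^2a^2.$$

Now fix $M$ and let $m\to\infty$. By the central limit theorem, the variables $\|Y^{(i)}\|-\sqrt m$ converge to independent $N(0,\frac12)$ variables, including for $i=1$. Thus the scores used by the LSE, after subtraction of $\varepsilon\sqrt m$, converge in law to
$$a\,1_{\{i=1\}}+\sqrt{1+\varepsilon^2/2}\;G_i,\qquad i=1,\dots,M,$$
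where the $G_i$ are independent standard Gaussian variables. The largest of the scores with $i\ne1$ is $(1+o(1))\sqrt{(2+\varepsilon^2)\log M}$ in probability as $M\to\infty$. This exceeds $a$ by an amount tending to infinity.

Hence, taking $M$ large and then $m$ large, the LSE selects a wrong index with probability at least $\frac12$. A wrong index gives a squared error of at least $2a^2$. So the risk of the LSE is at least $a^2$, while that of $g$ is at most $\eta a^2$. ∎

## References

[1] Anderson, T. W. (1955). The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* **6** 170–176.

[2] Bühlmann, P. and van de Geer, S. (2011). *Statistics for High-Dimensional Data.* Springer.

[3] Chatterjee, S. (2014). A new perspective on least squares under convex constraint. *Ann. Statist.* **42** 2340–2381.

[4] Chen, X., Guntuboyina, A. and Zhang, Y. (2017). A note on the approximate admissibility of regularized estimators in the Gaussian sequence model. *Electron. J. Stat.* **11** 4746–4768.

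[5] Chen, Y., Chewi, S., Salim, A. and Wibisono, A. (2022). Improved analysis for a proximal algorithm for sampling. In *Conference on Learning Theory.*

[6] Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

[7] Juditsky, A. and Nemirovski, A. (2020). *Statistical Inference via Convex Optimization.* Princeton Univ. Press.

[8] Klartag, B. and Ordentlich, O. (2024). The strong data processing inequality under the heat flow. arXiv:2406.03427.

[9] Kur, G., Putterman, E. and Rakhlin, A. (2023). On the variance, admissibility, and stability of empirical risk minimization. In *Advances in Neural Information Processing Systems* **36**.

[10] Marton, K. (1996). Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration. *Ann. Probab.* **24** 857–866.

[11] Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. *IEEE Trans. Inform. Theory* **69** 1244–1260.

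[12] Pathak, R. and Zhivotovskiy, N. (2026). Gaussian width of convex sets via integral decompositions, projections, and the distribution of intrinsic volumes. arXiv:2603.02714.

[13] Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In *Probability and Analysis*, Lecture Notes in Math. **1206** 167–241. Springer.

[14] Prasadan, A. and Neykov, M. (2024). Some facts about the optimality of the LSE in the Gaussian sequence model with convex constraint. arXiv:2406.05911.

[15] Talagrand, M. (1996). Transportation cost for Gaussian and other product measures. *Geom. Funct. Anal.* **6** 587–600.
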